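\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{On the cyclicity of reductions of modular abelian varieties modulo primes in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

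\begin{abstract}
Let $A$ be an abelian variety over $\Q$ with real multiplication by the ring of integers $\CO$ of a field of degree $\dim A$. Serre's cyclicity problem for $A$ asks how often $\tilde{A}_p(\F_p)$ is a cyclic $\CO$-module. When $\dim A \geq 2$, cyclicity may fail at primes far larger than $\sqrt{p}$, where the Chebotarev density theorem gives no information even under GRH. Assuming GRH, we prove the expected asymptotic formula for abelian surfaces, in every arithmetic progression. In every dimension, we prove the analogue of the criterion that Jones and Lee proposed for elliptic curves: unless a single division field prevents it, a positive proportion of the primes in a progression are primes of cyclic reduction.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $E$ be an elliptic curve over $\Q$, with reduction $\tilde{E}_p$ at a good prime $p$. A rational point can generate $\tilde{E}_p(\F_p)$ only if this group is cyclic. Thus the elliptic version of Artin's conjecture, due to Lang and Trotter \cite{langtrotter}, leads one to count the primes of cyclic reduction. Serre \cite{serre78} found their density under the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH), following Hooley's treatment of Artin's conjecture \cite{hooley}. Gupta and Murty \cite{guptamurty} gave an unconditional lower bound, and Cojocaru and Murty \cite{cojocarumurty} sharpened Serre's error term.

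Akbal and G\"{u}lo\u{g}lu \cite{akbalguloglu} extended Serre's theorem to primes in an arithmetic progression, and asked which progressions contain only finitely many primes of cyclic reduction. Jones and Lee \cite{joneslee} showed that the obstruction can come from a division field of composite level. They conjectured that it always comes from some division field, and deduced this under GRH from the asymptotic formula of \cite{akbalguloglu}.

Elliptic curves over $\Q$ correspond to the weight two newforms with rational coefficients. This paper takes up the same questions for all weight two newforms of trivial character. Let $F$ be a totally real field of degree $g$ with ring of integers $\CO$. We say that an abelian variety $A$ over $\Q$ has \emph{real multiplication by $\CO$} if $\dim A = g$ and $\End_\Q(A) = \CO$. Up to isogeny, such varieties are exactly the simple factors over $\Q$ of the Jacobians $J_0(N)$ (see \cite{ribet92} and \cite{kw}). Each torsion module $A[\mf{d}]$ is free of rank two over $\CO/\mf{d}$, and the question is whether $\tilde{A}_p(\F_p)$ needs one generator over $\CO$ or two. Writing $N_A$ for the conductor of $A$, we set, for coprime $a, n \in \N$,
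\[
\pi_{A,a,n}(x) := \left| \left\{ p \leq x : p \nmid N_A, \; p \equiv a \bmod n, \; \tilde{A}_p(\F_p) \text{ is a cyclic $\CO$-module} \right\} \right|.
\]

Throughout, $\lambda$ denotes a non-zero prime ideal of $\CO$ and $\ell$ the rational prime below it. Let $\sigma_a$ be the automorphism $\zeta_n \mapsto \zeta_n^a$ of $\Q(\zeta_n)$. Put $\gamma_{a,n}(\mf{d}) := 1$ if $\sigma_a$ is trivial on $\Q(A[\mf{d}]) \cap \Q(\zeta_n)$, and $\gamma_{a,n}(\mf{d}) := 0$ otherwise. With $m_y := \prod_{\ell \leq y} \ell$, define
\begin{equation} \label{defofC}
C_{A,a,n}(m) := \sum_{\mf{d} \mid m\CO} \frac{\mu(\mf{d}) \, \gamma_{a,n}(\mf{d})}{[\Q(A[\mf{d}],\zeta_n) : \Q]}, \qquad C_{A,a,n} := \lim_{y \to \infty} C_{A,a,n}(m_y).
\end{equation}
The limit exists by \eqref{Ctail} below. The counterpart of the obstruction of Jones and Lee is
\begin{equation} \label{obstruction}
\begin{pmatrix} \exists m \in \N \text{ such that every } \sigma \in \gal(\Q(A[m],\zeta_n)/\Q) \text{ extending } \sigma_a \\ \text{acts trivially on } A[\lambda] \text{ for some } \lambda \mid m \end{pmatrix}.
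\end{equation}
The conjectures of Serre and of Jones and Lee then take the following form.

\begin{Conjecture} \label{conj}
We have $\pi_{A,a,n}(x) = (C_{A,a,n} + o(1)) \Li(x)$ as $x \to \infty$. Moreover, $\pi_{A,a,n}(x)$ is bounded if and only if \eqref{obstruction} holds.
\end{Conjecture}

For $g \geq 2$, Serre's argument proves neither statement, even under GRH. It depends on the fact that $\tilde{A}_p[\ell] \subseteq \tilde{A}_p(\F_p)$ forces $\ell \leq \sqrt{p}+1$. The extensions to higher dimension by Akbary and Ghioca \cite{akbaryghioca}, Virdol \cite{virdol}, and Hess and Tomczak \cite{hesstomczak} also concern rationality of the full $\ell$-torsion, so the same bound is available to them. In Conjecture \ref{conj}, rationality of a single $\tilde{A}_p[\lambda]$ destroys cyclicity, and the Weil bound allows $\ell$ to be any prime factor of $p-1$. Once $\ell > \sqrt{x}$, the error term that GRH provides for $\Q(A[\lambda])$ exceeds the total number of primes $p \leq x$ with $p \equiv 1 \bmod \ell$. Hooley meets this range in Artin's conjecture, where he uses the fact that $2^k - 1$ has few prime factors. That device has no evident counterpart here.

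Our first theorem establishes Conjecture \ref{conj} for surfaces, with an error term of the same strength as Hooley's.

\begin{Theorem} \label{mainthm}
Assume GRH. Let $A$ be an abelian surface over $\Q$ with real multiplication by $\CO$, and let $a,n \in \N$ be coprime. Then
\[
\pi_{A,a,n}(x) = C_{A,a,n} \Li(x) + O_{A,n}\left( \frac{x \log\log x}{\log^2 x} \right).
\]
\end{Theorem}

For large $p$ we may write $\tilde{A}_p(\F_p) \simeq \CO/\mf{d}_p \times \CO/\mf{e}_p$ with $\mf{d}_p \mid \mf{e}_p$. The proof of Theorem \ref{mainthm} also gives the analogue of a theorem of Duke \cite{duke} on elliptic curves.

\begin{cor} \label{dukecor}
Assume GRH, let $A$ be as in Theorem \ref{mainthm}, and let $f$ be any function with $f(p) \to \infty$. Then $\Nm \mf{d}_p \leq f(p)$ for a set of primes $p$ of density one.
\end{cor}

Our second theorem establishes the second statement of Conjecture \ref{conj} in every dimension. It also determines the order of magnitude of $\pi_{A,a,n}(x)$.

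\begin{Theorem} \label{secondthm}
Assume GRH. Let $A$ be an abelian variety over $\Q$ of any dimension with real multiplication by $\CO$, and let $a,n \in \N$ be coprime. Then
\begin{equation} \label{twosided}
\frac{\phi(n)}{11} \, C_{A,a,n}^2 \; \leq \; \liminf_{x \to \infty} \frac{\pi_{A,a,n}(x)}{\Li(x)} \; \leq \; \limsup_{x \to \infty} \frac{\pi_{A,a,n}(x)}{\Li(x)} \; \leq \; C_{A,a,n}.
\end{equation}
Furthermore,
\[
\eqref{obstruction} \text{ holds} \; \Longleftrightarrow \; C_{A,a,n} = 0 \; \Longleftrightarrow \; \lim_{x \to \infty} \pi_{A,a,n}(x) < \infty.
\]
\end{Theorem}

\begin{Example} \label{example}
The surface $A = J_0(23)$ has real multiplication by $\Z[(1+\sqrt{5})/2]$. We verify in Section \ref{examplesection} that
\[
C_{A,a,n} = 0 \; \Longleftrightarrow \; 11 \mid n \text{ and } a \equiv 1 \bmod 11.
\]
Under GRH, the primes of cyclic reduction therefore have a positive density in every other reduced progression.
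\end{Example}

The two theorems treat the range $\ell > \sqrt{x}$ in different ways. For Theorem \ref{mainthm} we show, by counting lattice points, that few primes $p$ admit \emph{any} Frobenius trace satisfying the congruences that a large $\lambda$ would impose (Proposition \ref{countingprop}). The division into ranges is Hooley's. For Theorem \ref{secondthm} we restrict to primes for which $p-1$ has no prime factor above $\sqrt{x}$. We find enough of them in a given Chebotarev class by combining Chebyshev's identity with the Brun--Titchmarsh inequality. This technique for shifted primes is classical; see Goldfeld \cite{goldfeld}, and Pomerance \cite{pomerance} for related results.

\begin{remark}
A proof of GRH for Dedekind zeta functions has recently been announced by OpenAI; see Liu \cite[Theorem 1.1]{liu} and the discussion there. Granting it, all of the above is unconditional. We have not checked that work, so we keep GRH as a hypothesis.
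\end{remark}

\begin{remark}
Our results fall short of Conjecture \ref{conj} when $g \geq 3$, since there we prove \eqref{twosided} but not the asymptotic formula. They also leave open the conjecture of Lang and Trotter on primitive points.
\end{remark}

\section{Proof of Theorem \ref{mainthm}}

We first collect some facts about division fields, and then treat the primes $\ell$ up to about $\sqrt{x}$. These two steps are valid for every $g$. We then treat the larger primes $\ell$ when $g=2$. Implied constants may depend on $A$ and $n$, and $\tau$ denotes the divisor function.

\subsection{Preliminaries on division fields}

The Tate module $T_\lambda(A)$ is free of rank two over the completion $\CO_\lambda$. For $p \nmid \ell N_A$ it is unramified at $p$, and $\frob_p$ has characteristic polynomial
\begin{equation} \label{charpoly}
X^2 - a_p X + p.
\end{equation}
Here $a_p \in \CO$ is independent of $\lambda$, and all its conjugates have absolute value at most $2\sqrt{p}$ (see \cite[\S 3]{ribet92}). In particular, the determinant of $A[\lambda]$ is the mod $\ell$ cyclotomic character.

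\begin{lemma} \label{cyclicitylemma}
(a) For all sufficiently large $p$, the $\CO$-module $\tilde{A}_p(\F_p)$ is not cyclic if and only if $p$ splits completely in $\Q(A[\lambda])$ for some $\lambda \nmid p$.

(b) If $p \nmid \ell N_A$ splits completely in $\Q(A[\lambda])$, then
\[
p \equiv 1 \bmod \ell \quad \text{ and } \quad p + 1 - a_p \in \lambda^2.
\]
\end{lemma}

\begin{proof}
A finite $\CO$-module is cyclic exactly when, for each $\lambda$, its $\lambda$-torsion has dimension at most one over $\CO/\lambda$. If $\lambda \nmid p$, reduction identifies $\tilde{A}_p(\F_p)[\lambda]$ with the part of $A[\lambda]$ fixed by $\frob_p$. This has dimension two exactly when $p$ splits completely in $\Q(A[\lambda])$.

It remains to consider $\lambda \mid p$. The Lie algebra of $A$ is a line over $F$, so for large $p$ the Lie algebra of $\tilde{A}_p$ is free of rank one over $\CO/p\CO$. When $p$ is also unramified in $F$, the group scheme $\tilde{A}_p[\lambda]$ is a direct factor of $\tilde{A}_p[p]$ of order $(\Nm\lambda)^2$ with non-zero Lie algebra. It therefore has fewer than $(\Nm\lambda)^2$ points, which proves (a).

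In (b), $\frob_p$ is congruent to the identity modulo $\lambda$. Hence $p = \det(\frob_p) \equiv 1 \bmod \lambda$, and $p+1-a_p = \det(1 - \frob_p)$ lies in $\lambda^2$.
\end{proof}

\begin{lemma} \label{degreelemma}
We have $\ell^2 \ll [\Q(A[\lambda]) : \Q] \leq \ell^{4g}$.
\end{lemma}

\begin{proof}
The upper bound is clear, and for the lower bound we may take $\ell$ large. Suppose first that the newform attached to $A$ has no complex multiplication. By Ribet \cite[Theorem 2.1]{ribet85}, the degree is then divisible by $\ell$ for all but finitely many $\lambda$. It is also divisible by $\ell - 1$, because the determinant is cyclotomic.

Otherwise, $A$ is isogenous over some number field $K$ to a power of a CM elliptic curve $E$ \cite{shimura}, and we may assume that $K$ contains the CM field. For large $\ell$ we have $A[\ell] \simeq E[\ell]^g$ over $K$, and $E[\ell] \otimes \overline{\F}_\ell$ is a sum of two characters whose product is cyclotomic. An element of $\gal(\overline{\Q}/K)$ that is trivial on $A[\lambda]$ is killed by one of these characters and by their product, hence by both. Thus $K(A[\lambda])$ contains $K(E[\ell])$, which has degree $\gg \ell^2$ by the theory of complex multiplication.
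\end{proof}

By inclusion--exclusion, $C_{A,a,n}(m)$ is the Haar measure of the set
\begin{equation} \label{defofS}
S(m) := \{ \sigma \in \gal(\overline{\Q}/\Q) : \sigma|_{\Q(\zeta_n)} = \sigma_a, \text{ and } \sigma|_{A[\lambda]} \neq 1 \text{ for all } \lambda \mid m \}.
\end{equation}
So $C_{A,a,n}(m_y)$ is non-increasing in $y$, and Lemma \ref{degreelemma} gives
\begin{equation} \label{Ctail}
0 \leq C_{A,a,n}(m_y) - C_{A,a,n} \leq \sum_{\ell > y} \sum_{\lambda \mid \ell} \frac{1}{[\Q(A[\lambda]):\Q]} \ll \frac{1}{y}.
\end{equation}

We will use two standard estimates. Let $M/\Q$ be a finite Galois extension, let $R_M$ be the product of the primes that ramify in it, and let $\mc{C} \subseteq \gal(M/\Q)$ be stable under conjugation. Under GRH \cite[Th\'eor\`eme 4 and Proposition 6]{serre81},
\begin{equation} \label{chebotarev}
| \{ p \leq x : p \nmid R_M, \; \frob_p \in \mc{C} \} | = \frac{|\mc{C}|}{[M:\Q]} \Li(x) + O\left( |\mc{C}| \sqrt{x} \, \log ( x R_M [M:\Q] ) \right).
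\end{equation}
The Brun--Titchmarsh inequality \cite[Theorem 2]{mv} states that, for $q < x$ and $\gcd(b,q) = 1$,
\begin{equation} \label{bt}
| \{ p \leq x : p \equiv b \bmod q \} | \leq \frac{2x}{\phi(q) \log (x/q)}.
\end{equation}

\subsection{The primes $\ell \leq \sqrt{x} \log^3 x$}

Let $T(x;u,v)$ be the number of primes $p \leq x$ with $p \nmid N_A$ that split completely in $\Q(A[\lambda])$ for some $\lambda \nmid p$ with $u < \ell \leq v$.

\begin{lemma} \label{middlelemma}
Assume GRH. For large $x$ and all $y \geq 2$,
\[
T(x; y, \sqrt{x} \log^3 x) \ll \frac{\Li(x)}{y} + \frac{x \log\log x}{\log^2 x}.
\]
\end{lemma}

\begin{proof}
Put $z := \sqrt{x}/\log^2 x$. By \eqref{chebotarev} and Lemma \ref{degreelemma},
\[
T(x;y,z) \ll \sum_{y < \ell \leq z} \left( \frac{\Li(x)}{\ell^2} + \sqrt{x} \log x \right) \ll \frac{\Li(x)}{y} + \frac{x}{\log^2 x}.
\]
By Lemma \ref{cyclicitylemma}(b), \eqref{bt} and Mertens' theorem,
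\[
T(x; z, \sqrt{x}\log^3 x) \ll \frac{x}{\log x} \sum_{z < \ell \leq \sqrt{x}\log^3 x} \frac{1}{\ell} \ll \frac{x \log\log x}{\log^2 x}. \qedhere
\]
\end{proof}

\subsection{The primes $\ell > \sqrt{x} \log^3 x$}

Now let $F$ be real quadratic, with conjugation $\alpha \mapsto \alpha'$. The next proposition is unconditional and involves only $F$.

\begin{proposition} \label{countingprop}
For $x \geq 2$ and $L \geq 2\sqrt{x}$, let $\mc{N}(x,L)$ be the number of primes $p \leq x$ for which there exist a prime $\ell \in (L,2L]$, a prime ideal $\lambda \mid \ell$ and an element $b \in \CO$ with
\[
|b|, |b'| \leq 2\sqrt{p}, \qquad p \equiv 1 \bmod \ell, \qquad p + 1 - b \in \lambda^2.
\]
Then
\[
\mc{N}(x,L) \ll_F \frac{x^2}{L^2} \log^4 x + \sqrt{x} \log^3 x.
\]
\end{proposition}

\begin{proof}
We may assume that $L \leq x$. Put $B := x/L$, so that $1 \leq B \leq \sqrt{x} \leq L$. We will attach to each solution a few parameters of size $O(B)$, and then count the solutions with given parameters.

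Let $(p,\lambda,b)$ be a solution. Both conjugates of $\xi := p+1-b$ lie between $(\sqrt{p}-1)^2$ and $(\sqrt{p}+1)^2$. If $\ell$ were inert, then $\ell^4 \leq \xi\xi'$ would give $\ell \leq \sqrt{p}+1 \leq L$. So $\Nm \lambda = \ell$.

Fix once and for all a set of integral ideals representing the ideal classes of $F$. Choose $\mf{c}$ in this set so that $\lambda \mf{c} = \omega \CO$ is principal, and put $c := \Nm \mf{c}$. Then $\omega\omega' = \pm c\ell$, and after multiplying $\omega$ by a unit we have $|\omega| \asymp |\omega'| \asymp \sqrt{L}$. Define
\begin{equation} \label{defofkappa}
\kappa := \frac{c^2(p-1)}{\omega\omega'}, \qquad \nu := \frac{c^2 \xi}{\omega^2}, \qquad h := \nu\nu' - \kappa^2.
\end{equation}
The two congruences, together with $c \in \mf{c}$, show that $\kappa \in \Z$ and $\nu \in \CO$. Hence $h \in \Z$. Moreover,
\begin{equation} \label{sizes}
0 < |\kappa| \asymp |\nu| \asymp |\nu'| \ll B.
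\end{equation}
Since $\kappa\omega' - \nu\omega = c^2(b-2)/\omega$, we have
\begin{equation} \label{smallforms}
|\kappa\omega' - \nu\omega| \ll \sqrt{B} \quad \text{ and } \quad |\kappa\omega - \nu'\omega'| \ll \sqrt{B}.
\end{equation}
The identity $h\omega = -\nu'(\kappa\omega' - \nu\omega) - \kappa(\kappa\omega - \nu'\omega')$ now gives
\begin{equation} \label{hbound}
|h| \ll B\sqrt{B/L} \leq B.
\end{equation}

Given $\kappa$ and $h$, the element $\nu$ has norm $\kappa^2 + h \neq 0$. There are at most $\tau(|\kappa^2+h|)$ ideals of this absolute norm, and each has $O(1)$ generators whose conjugates are of comparable size. By \eqref{sizes}, there are thus $O(\tau(|\kappa^2+h|))$ choices for $\nu$.

Next fix $\mf{c}$, $\kappa$ and $\nu$. By \eqref{defofkappa}, $p$ is then determined by $\lambda$. View $\CO$ as a lattice in $\mathbb{R}^2$ through $\alpha \mapsto (\alpha,\alpha')$. By \eqref{smallforms}, there is a constant $C_0 = C_0(F)$ such that $\omega$ lies in the symmetric convex set
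\[
\mc{R} := \left\{ (u,v) \in \mathbb{R}^2 : \; |u|,|v| \leq C_0\sqrt{L}, \quad |\kappa v - \nu u|, \, |\kappa u - \nu' v| \leq C_0\sqrt{B} \right\}.
\]
Distinct primes $\lambda$ give linearly independent elements $\omega$. Indeed, if $\lambda_1 = r\lambda_2$ with $r \in \Q$, then $\ell_1 = r^2\ell_2$, so $r = \pm 1$. If $\mc{R}$ contains two linearly independent lattice points, then it contains $O(\operatorname{area} \mc{R})$ lattice points in all, by Pick's theorem. Hence the number of choices for $\lambda$ is $O(1 + \operatorname{area} \mc{R})$.

The conditions on $u$ and on $\kappa v - \nu u$ give $\operatorname{area} \mc{R} \ll \sqrt{LB}/|\kappa| = \sqrt{x}/|\kappa|$. The two linear forms $\kappa v - \nu u$ and $\kappa u - \nu' v$ have determinant $h$, so also $\operatorname{area} \mc{R} \ll B/|h|$ when $h \neq 0$. Both bounds are $\gg 1$, by \eqref{sizes} and \eqref{hbound}. Using the first when $h=0$ and the second otherwise, we obtain
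\begin{equation} \label{twosums}
\mc{N}(x,L) \ll \sqrt{x} \sum_{1 \leq \kappa \ll B} \frac{\tau(\kappa^2)}{\kappa} \; + \sum_{0 < |h| \ll B} \frac{B}{|h|} \sum_{\substack{1 \leq \kappa \ll B \\ \kappa^2 + h \neq 0}} \tau(|\kappa^2+h|).
\end{equation}
The first term is $O(\sqrt{x}\log^3 x)$.

In the second term $|\kappa^2+h| \ll B^2$, so at the cost of a factor $2$ we need only count divisors $d \ll B$. The congruence $\kappa^2 \equiv -h \bmod q^j$ has at most $2\gcd(q^j,h)^{1/2}$ solutions for an odd prime $q$, and at most twice as many for $q=2$. It therefore has $O(\tau(d)\gcd(d,h)^{1/2})$ solutions modulo $d$, and the inner sum is
\[
\ll B \sum_{d \ll B} \frac{\tau(d)\gcd(d,h)^{1/2}}{d} \ll B \sum_{e \mid h} \frac{\tau(e)}{\sqrt{e}} \sum_{d \ll B} \frac{\tau(d)}{d} \ll B \, \tau(|h|) \log^2 x.
\]
Summing over $h$ shows that the second term of \eqref{twosums} is $O(B^2\log^4 x)$, as required.
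\end{proof}

By Lemma \ref{cyclicitylemma}(b), taking $b = a_p$, we have $T(x;L,2L) \leq \mc{N}(x,L)$. Summing over $L = 2^j\sqrt{x}\log^3 x \leq x$ with $j \geq 0$ gives $T(x;\sqrt{x}\log^3 x,\infty) \ll x/\log^2 x$. Together with Lemma \ref{middlelemma}, this proves that, for $g=2$ and under GRH,
\begin{equation} \label{fulltail}
T(x;y,\infty) \ll \frac{\Li(x)}{y} + \frac{x\log\log x}{\log^2 x}.
\end{equation}

\subsection{Proofs of Theorem \ref{mainthm} and Corollary \ref{dukecor}}

For $y \geq 2$, let $\mc{P}_y(x)$ be the set of primes $p \leq x$ with $p \nmid nN_Am_y$ and $\frob_p \in S(m_y)$. By Lemma \ref{cyclicitylemma}(a), for any $g$ we have
\begin{equation} \label{sandwich}
|\mc{P}_y(x)| - T(x;y,\infty) - O(1) \leq \pi_{A,a,n}(x) \leq |\mc{P}_y(x)| + O(y).
\end{equation}

Now let $g=2$ and $y = \log x$. The ideal $m_y\CO$ has at most $4^{\pi(y)} = x^{o(1)}$ square-free divisors $\mf{d}$. For each of them, the field $\Q(A[\mf{d}],\zeta_n)$ has degree $x^{O(1)}$, and the product of its ramified primes is $x^{O(1)}$. Exactly $\gamma_{a,n}(\mf{d})$ of its automorphisms extend $\sigma_a$ and fix $A[\mf{d}]$. Inclusion--exclusion and \eqref{chebotarev} therefore give
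\[
|\mc{P}_y(x)| = C_{A,a,n}(m_y)\Li(x) + O(x^{2/3}).
\]
Theorem \ref{mainthm} follows from this, \eqref{Ctail}, \eqref{fulltail} and \eqref{sandwich}. \hfill $\Box$

\medskip

To prove Corollary \ref{dukecor}, fix $\varepsilon > 0$. The proof of Lemma \ref{cyclicitylemma} shows that, for large $p$, the ideal $\mf{d}_p$ is prime to $p$ and $\frob_p$ acts trivially on $A[\mf{d}_p]$. By \eqref{fulltail}, there is a $y$ such that, outside a set of primes $p$ of upper density less than $\varepsilon$, every $\lambda \mid \mf{d}_p$ has $\ell \leq y$. If $\lambda^j \mid \mf{d}_p$, then $p \equiv 1 \bmod \lambda^j$ by \eqref{charpoly}. For $j$ large, the primes satisfying such a congruence for some $\lambda$ with $\ell \leq y$ have density less than $\varepsilon$. So $\Nm\mf{d}_p$ is bounded outside a set of upper density less than $2\varepsilon$, and the corollary follows. \hfill $\Box$

\section{A criterion for $C_{A,a,n} = 0$ and a proof of Theorem \ref{secondthm}}

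In this section $g$ is arbitrary. We first show that the vanishing of $C_{A,a,n}$ can be seen at a finite level. We then produce many primes for which no $\ell > \sqrt{x}$ can interfere.

\subsection{The vanishing of $C_{A,a,n}$}

For elliptic curves, statements of the following kind are found in \cite{campagnastevenhagen} and \cite{joneslee}.

\begin{proposition} \label{vanishingprop}
We have $C_{A,a,n} = 0$ if and only if \eqref{obstruction} holds. In that case $\pi_{A,a,n}(x)$ is bounded.
\end{proposition}

\begin{proof}
Condition \eqref{obstruction} says that one of the open sets $S(m)$ of \eqref{defofS} is empty. If so, then $C_{A,a,n} = 0$, and Lemma \ref{cyclicitylemma}(a) shows that only finitely many primes $p \equiv a \bmod n$ have cyclic reduction.

For the converse we use Serre's independence theorem \cite[\S 3.1]{serre13}. It provides a number field $K$ such that the image of $\gal(\overline{\Q}/K)$ in $\prod_\ell \operatorname{Aut}(A[\ell^\infty])$ is the full product $\prod_\ell H_\ell$ of its projections. The image of $\gal(\overline{\Q}/K(\zeta_n))$ is open in this product, so it contains $H := \prod_{\ell > w} H_\ell$ when $w$ is large. We may thus regard $H$ as a subgroup of $G := \gal(\Q(A_{\mathrm{tors}},\zeta_n)/\Q)$ that fixes $\zeta_n$ and $A[m_w]$. By Lemma \ref{degreelemma}, $H_\ell$ acts on each $A[\lambda]$ with $\lambda \mid \ell$ through a group of order $\gg \ell^2$.

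Fix $\sigma \in G$ and let $\eta \in H$ be Haar-random. For $\ell > w$, consider the event that $\sigma\eta$ is trivial on $A[\lambda]$ for some $\lambda \mid \ell$. It depends only on the $\ell$-component of $\eta$, so these events are independent. Each has probability at most $c_1/\ell^2$, where $c_1$ depends only on $A$. We enlarge $w$ so that $w^2 > c_1$. If $\sigma$ is also Haar-random, then $\sigma\eta$ is Haar-distributed on $G$, and so
\[
C_{A,a,n} \geq C_{A,a,n}(m_w) \prod_{\ell > w} \left( 1 - \frac{c_1}{\ell^2} \right).
\]
The product is positive. Hence $C_{A,a,n} = 0$ forces $S(m_w)$ to have measure zero, and therefore to be empty.
\end{proof}

\subsection{Primes for which $p-1$ has no large prime factor}

\begin{proposition} \label{smoothprop}
Assume GRH and fix $y \geq 2$. As $x \to \infty$, the number of $p \in \mc{P}_y(x)$ for which $p-1$ has no prime factor exceeding $\sqrt{x}$ is at least
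\[
\left( \frac{\phi(n)}{11} \, C_{A,a,n}(m_y)^2 - o(1) \right) \Li(x).
\]
\end{proposition}

\begin{proof}
In this proof, error terms may also depend on $y$. Write $\delta := C_{A,a,n}(m_y)$ and $\mc{P} := \mc{P}_y(x)$, and let $\mc{P}(q)$ be the set of $p \in \mc{P}$ with $q \mid p-1$. The Chebotarev density theorem gives $|\mc{P}| = (\delta+o(1))\Li(x)$ and
\begin{equation} \label{chebyshev}
\sum_{q \leq x} \Lambda(q) \, |\mc{P}(q)| = \sum_{p \in \mc{P}} \log(p-1) = (\delta + o(1))x.
\end{equation}

We evaluate the part of the left-hand side that does not come from primes $q > \sqrt{x}$. The primes dividing $nN_Am_y$ contribute $O(x/\log x)$. So do the proper prime powers, by \eqref{bt} when $q \leq x^{3/4}$ and by $|\mc{P}(q)| \leq x/q$ otherwise. For a prime $\ell \nmid nN_Am_y$, the field $\Q(\zeta_\ell)$ is totally ramified at $\ell$, while $\Q(A[m_y],\zeta_n)$ is unramified there. The two fields are therefore linearly disjoint. Applying \eqref{chebotarev} to their compositum, with a set $\mc{C}$ whose size does not depend on $\ell$, gives
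\[
|\mc{P}(\ell)| = \frac{\delta}{\ell-1}\Li(x) + O(\sqrt{x}\log x) \qquad (\ell \leq x).
\]
By Mertens' theorem, the primes $\ell \leq \sqrt{x}/\log^2 x$ thus contribute $(\delta/2+o(1))x$ to \eqref{chebyshev}. By \eqref{bt}, the primes between $\sqrt{x}/\log^2 x$ and $\sqrt{x}$ contribute $O(x\log\log x/\log x)$.

Let $\mc{B}$ be the set of $p \in \mc{P}$ for which $p-1$ has a prime factor $\ell_p > \sqrt{x}$. Such a factor is unique, and we have shown that
\begin{equation} \label{halfmass}
\sum_{p \in \mc{B}} \log \ell_p = \left( \frac{\delta}{2} + o(1) \right) x.
\end{equation}
If $\mc{B}$ were almost all of $\mc{P}$, this would force most $\ell_p$ to be $x^{1/2+o(1)}$, which \eqref{bt} does not allow. To make this quantitative, put
\[
\alpha := \phi(n)\delta \leq 1, \qquad \beta(t) := \frac{\phi(n)}{\Li(x)} \left| \{ p \in \mc{B} : \ell_p > x^{1/2+t} \} \right|, \qquad \beta := \beta(0) \leq \alpha + o(1).
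\]
Then \eqref{halfmass} becomes
\begin{equation} \label{integral}
\int_0^{1/2} \beta(t) \, dt = \frac{\phi(n)}{\Li(x)} \sum_{p \in \mc{B}} \left( \frac{\log \ell_p}{\log x} - \frac{1}{2} \right) = \frac{\alpha-\beta}{2} + o(1).
\end{equation}
On the other hand, apply \eqref{bt} with modulus $n\ell$ and sum over $\sqrt{x} < \ell \leq x^{1/2+t}$. Uniformly for $0 \leq t \leq 1/6$, this gives
\[
\beta - \beta(t) \leq \int_{1/2}^{1/2+t} \frac{2 \, d\theta}{\theta(1-\theta)} + o(1) \leq 9t + o(1).
\]
Since $\beta/9 \leq 1/6$ for large $x$, the left-hand side of \eqref{integral} is at least
\[
\int_0^{\beta/9} (\beta - 9t) \, dt - o(1) = \frac{\beta^2}{18} - o(1).
\]
Writing $\rho := \alpha - \beta \geq -o(1)$, we conclude that
\[
9\rho \geq (\alpha-\rho)^2 - o(1) \geq \alpha^2 - 2\rho - o(1).
\]
Hence $\rho \geq \alpha^2/11 - o(1)$. As $|\mc{P} \setminus \mc{B}| = (\rho+o(1))\Li(x)/\phi(n)$, the proposition follows.
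\end{proof}

\subsection{Proof of Theorem \ref{secondthm}}

Fix $y \geq 2$. By \eqref{sandwich}, the limit superior in \eqref{twosided} is at most $C_{A,a,n}(m_y)$.

For the lower bound, let $p$ be a large prime counted in Proposition \ref{smoothprop}, and suppose that $\tilde{A}_p(\F_p)$ is not cyclic. By Lemma \ref{cyclicitylemma}, $p$ splits completely in some $\Q(A[\lambda])$ with $\ell \mid p-1$. We have $\ell > y$ because $p \in \mc{P}_y(x)$, and $\ell \leq \sqrt{x}$ by the choice of $p$. So $p$ is counted by $T(x;y,\sqrt{x})$. Proposition \ref{smoothprop} and Lemma \ref{middlelemma} now give
\[
\liminf_{x \to \infty} \frac{\pi_{A,a,n}(x)}{\Li(x)} \geq \frac{\phi(n)}{11} \, C_{A,a,n}(m_y)^2 - O\left( \frac{1}{y} \right),
\]
with an implied constant independent of $y$. Letting $y \to \infty$ proves \eqref{twosided}. In particular, $\pi_{A,a,n}(x)$ is unbounded when $C_{A,a,n} > 0$. The remaining implications are Proposition \ref{vanishingprop}. \hfill $\Box$

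\subsection{Verification of Example \ref{example}} \label{examplesection}

Let $A = J_0(23)$. By Mazur \cite[Chapter II, \S\S 9, 14, 16]{mazur}, the Hecke algebra $\CO = \Z[(1+\sqrt{5})/2]$ is the endomorphism ring of $A$, and it has a unique Eisenstein prime $\lambda_0$. This prime has norm $11$ and satisfies $A[\lambda_0] \simeq \Z/11\Z \oplus \mu_{11}$, while $A[\lambda]$ is irreducible for every $\lambda \neq \lambda_0$. Thus $\Q(A[\lambda_0]) = \Q(\zeta_{11})$, and \eqref{obstruction} holds if $11 \mid n$ and $a \equiv 1 \bmod 11$.

In every other case, there is a coset $U$ of $\gal(\overline{\Q}/\Q^{\mathrm{ab}})$ whose elements extend $\sigma_a$ and move $\zeta_{11}$. Let $\lambda \neq \lambda_0$ and $G_\lambda := \gal(\Q(A[\lambda])/\Q)$. The proportion of elements of $U$ that are trivial on $A[\lambda]$ is at most $1/|[G_\lambda,G_\lambda]|$.

Since $A[\lambda]$ is irreducible and semistable, $|G_\lambda|$ is divisible by $\ell$ \cite[\S 2]{ribet97}. By Dickson's classification, $[G_\lambda,G_\lambda]$ therefore has order at least $3$ if $\ell=2$, at least $8$ if $\ell=3$, and at least $\ell^3-\ell$ if $\ell \geq 5$. The primes $2$ and $3$ are inert in $\CO$, and
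\[
\frac{1}{3} + \frac{1}{8} + \sum_{\ell \geq 5} \frac{2}{\ell^3-\ell} < 1.
\]
So some $\sigma \in U$ is non-trivial on every $A[\lambda]$. Hence \eqref{obstruction} fails, and $C_{A,a,n} > 0$ by Proposition \ref{vanishingprop}. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{akbalguloglu} Y. Akbal and A. M. G\"{u}lo\u{g}lu, \emph{Cyclicity of elliptic curves modulo primes in arithmetic progressions}, Canad. J. Math. \textbf{74} (2022).

\bibitem{akbaryghioca} A. Akbary and D. Ghioca, \emph{A geometric variation of Titchmarsh divisor problem}, Int. J. Number Theory \textbf{8} (2012).

\bibitem{campagnastevenhagen} F. Campagna and P. Stevenhagen, \emph{Cyclic reduction densities for elliptic curves}, Res. Number Theory \textbf{9} (2023).

\bibitem{cojocarumurty} A. C. Cojocaru and M. R. Murty, \emph{Cyclicity of elliptic curves modulo $p$ and elliptic curve analogues of Linnik's problem}, Math. Ann. \textbf{330} (2004).

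\bibitem{duke} W. Duke, \emph{Almost all reductions modulo $p$ of an elliptic curve have a large exponent}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003).

\bibitem{goldfeld} M. Goldfeld, \emph{On the number of primes $p$ for which $p+a$ has a large prime factor}, Mathematika \textbf{16} (1969).

\bibitem{guptamurty} R. Gupta and M. R. Murty, \emph{Cyclicity and generation of points mod $p$ on elliptic curves}, Invent. Math. \textbf{101} (1990).

\bibitem{hesstomczak} F. Hess and L. Tomczak, \emph{Artin's conjecture for abelian varieties with Frobenius condition}, arXiv:2212.03386.

\bibitem{hooley} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967).

\bibitem{joneslee} N. Jones and S. M. Lee, \emph{On the acyclicity of reductions of elliptic curves modulo primes in arithmetic progressions}, arXiv preprint (2022).

\bibitem{kw} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I)}, Invent. Math. \textbf{178} (2009).

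\bibitem{langtrotter} S. Lang and H. Trotter, \emph{Primitive points on elliptic curves}, Bull. Amer. Math. Soc. \textbf{83} (1977).

\bibitem{liu} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.

\bibitem{mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem{mv} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973).

\bibitem{pomerance} C. Pomerance, \emph{Popular values of Euler's function}, Mathematika \textbf{27} (1980).

\bibitem{ribet85} K. A. Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. \textbf{27} (1985).

\bibitem{ribet92} K. A. Ribet, \emph{Abelian varieties over $\Q$ and modular forms}, in: Algebra and Topology 1992, KAIST, Taejon, 1992.

\bibitem{ribet97} K. A. Ribet, \emph{Images of semistable Galois representations}, Pacific J. Math. \textbf{181} (1997).

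\bibitem{serre78} J.-P. Serre, \emph{R\'esum\'e des cours de 1977--1978}, in: {\OE}uvres, vol. III, Springer, 1986, 465--468.

\bibitem{serre81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).

\bibitem{serre13} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013).

\bibitem{shimura} G. Shimura, \emph{On elliptic curves with complex multiplication as factors of the Jacobians of modular function fields}, Nagoya Math. J. \textbf{43} (1971).

\bibitem{virdol} C. Virdol, \emph{Artin's conjecture for abelian varieties}, Kyoto J. Math. \textbf{56} (2016).

\end{thebibliography}

\end{document}
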